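\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Threshold and height of the photon-intensity jump in a forced
microcavity with any number of quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a semiconductor microcavity with $N$ quantum wells and a
modulated pump, for which Eleuch, Prasad and Rotter found numerically a jump of
the photon intensity. For a good cavity with strong collective coupling, pumped
on the scale of the threshold, we prove that every solution ends near one of
two intensity levels. One is zero and the other is $G^3$, where $G$ is an
explicit sum over the wells. The upper level can be sustained above a sharp
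critical forcing and not below it. The result is uniform in $N$ and allows
unequal wells. For identical wells the jump has height proportional to $N^3$,
both ends of the hysteresis loop scale as $N^{3/2}$, and the optimal number of
wells follows in closed form. For fixed $N$ and weak damping we construct the
bright periodic orbit and prove its stability.
\end{abstract}

\maketitle

\section{Introduction}

Excitons repel each other, so the resonances of a microcavity with quantum
wells move as the cavity fills with light. Under a monochromatic pump this
produces bistability, which has been observed and explained through the
stationary states of the mean-field equations \cite{baas,gippius}. Recent work
treats twelve wells with different exciton densities \cite{dmitrieva} and
ultrastrong coupling \cite{aljasmi}. Related effects are the bistability of
many atoms in a cavity \cite{bonifacio} and the return of a strongly driven
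Jaynes--Cummings oscillator to the bare cavity frequency \cite{bishop}.

A modulated pump leaves no stationary states to solve for, and even one well can
then behave chaotically \cite{ep}. Eleuch, Prasad and Rotter \cite{epr}
integrated the equations for $N$ wells at one set of material parameters. They
found that the photon intensity jumps to much larger values at a critical
forcing, and that it collapses when $N$ is too large. They attributed this to a
competition between the forcing, which synchronizes the wells, and their mutual
interaction. We know of no later derivation of the critical forcing, the height
of the jump or the optimal $N$. Nor do we know of a result that describes all
solutions of this $2(N+1)$-dimensional forced system.

In the present paper we obtain these results in two limits. The main result,
Theorem~\ref{global}, concerns a good cavity with strong collective coupling. It
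covers all initial conditions, any $N$ and unequal wells. It shows that the
intensity selects one of two levels and gives the threshold of the upper level
with its sharp constant. It also locates, up to constants, the forcing at which
an initially empty cavity lights up. Theorem~\ref{local} is local, but it
applies at fixed coupling and at any ratio of the decay rates. It accounts for
the numbers reported in Ref.~\cite{epr} and shows that one well can also jump.

The mechanism is nonlinear resonance with one sideband of the pump. For a single
oscillator, capture into resonance is classical \cite{akn}, as is the Melnikov
method used for Theorem~\ref{local} \cite{gh}. The new step is an estimate,
uniform in $N$, that ties all the wells to the cavity field from any initial
state. It uses a relative energy, an idea familiar from Ref.~\cite{dafermos}.

Section II introduces the model. Section III treats first a fixed number of
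wells and then a chain of arbitrary length. Section IV discusses the results and
their limits.

\section{Model}

We use the mean-field equations of Ref.~\cite{epr}. As there, the cavity is
resonant with the pump carrier and the modulation frequency is $\Omega=1$:
\begin{subequations}\label{model}
\begin{align}
\dot a&=E(t)+\sum_{j=1}^N g_jb_j-\kappa a,\qquad E(t)=\epsilon(1+f\cos t),\\
\dot b_j&=-g_ja-(\Gamma_j+i\Delta_j)b_j-2i\alpha_j|b_j|^2b_j .
\end{align}
\end{subequations}
Here $a$ and $b_j$ are the photon and exciton amplitudes, and
$\Gamma_j=\gamma_j/2$. The parameters $g_j,\alpha_j,\Gamma_j,\kappa,\epsilon$
are positive, the detunings $\Delta_j$ are real, and $f\ge0$. For another
$\Omega$, divide all rates by $\Omega$. The photon intensity is $I_a=|a|^2$.
We write $v\cdot w=\re(\bar vw)$ for the real scalar product.

The number of excitations obeys
\begin{equation}\label{number}
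\frac12\frac{d}{dt}\Big(|a|^2+\sum_j|b_j|^2\Big)
=E\,\re a-\kappa|a|^2-\sum_j\Gamma_j|b_j|^2 .
\end{equation}
Hence all solutions are bounded. Averaging (\ref{number}) and using the
Cauchy--Schwarz inequality bounds the long-time mean of the intensity:
\begin{equation}\label{ceiling}
\langle I_a\rangle\le\epsilon^2(1+f^2/2)/\kappa^2 .
\end{equation}

\section{Analytical results}

\subsection{Fixed number of quantum wells}

Let $\kappa$, $\Gamma_j$ and $\epsilon$ be proportional to a small parameter
$\mu$, with everything else fixed. Put $a=e^{it}\psi_0$ and $b_j=ie^{it}\psi_j$.
Then
\begin{equation}\label{rot}
\dot\psi=-i\big[H+1+\diag(0,2\alpha_j|\psi_j|^2)\big]\psi-D\psi
+Ee^{-it}(1,0,\dots,0)^T .
\end{equation}
Here $D=\diag(\kappa,\Gamma_1,\dots,\Gamma_N)$, and $H$ is the symmetric matrix
with $H_{00}=0$, $H_{0j}=-g_j$ and $H_{jk}=\Delta_j\delta_{jk}$.

At $\mu=0$, a positive vector $\Psi=(A,B_1,\dots,B_N)$ is stationary if and
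only if
\begin{equation}\label{res}
B_j=\frac{g_jA}{q_j},\qquad q_j^2(q_j-1-\Delta_j)=2\alpha_jg_j^2A^2,\qquad
\sum_j\frac{g_j^2}{q_j}=1,
\end{equation}
with $q_j>d_j=\max(0,1+\Delta_j)$. Each $q_j$ increases with $A$ from $d_j$ to
infinity. So (\ref{res}) has a solution, which is then unique, exactly when
\begin{equation}\label{cond}
\sum_j g_j^2/d_j>1\qquad(1/0=\infty).
\end{equation}
In that case we define the $\mu$-independent number
\begin{equation}\label{fc}
f_c=\frac{2}{\epsilon A}\Big(\kappa A^2+\sum_j\Gamma_jB_j^2\Big).
\end{equation}

For $\psi=e^{i\vartheta}(\Psi+x+iy)$ the linearized equation at $\mu=0$ is
$(\dot x,\dot y)=L(x,y)=(Qy,-Px)$, where
\[
Q=H+1+\diag(0,2\alpha_jB_j^2),\qquad P=Q+\diag(0,4\alpha_jB_j^2).
\]
Since $y^TQy=\sum_jq_j(y_j-g_jy_0/q_j)^2$, the matrix $Q$ is nonnegative with
kernel spanned by $\Psi$, and $P$ is positive definite. Thus $L$ has a
$2\times2$ Jordan block at zero and $N$ pairs of eigenvalues $\pm i\omega_k$,
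$\omega_k>0$. The corresponding real vectors satisfy $Qy_k=\omega_kx_k$,
$Px_k=\omega_ky_k$ and $x_k^Ty_k>0$.

\begin{theorem}\label{local}
For sufficiently small $\mu$ the following hold.

(a) If none of $0,\pm1$ is an eigenvalue of $H$, there is an asymptotically
stable $2\pi$-periodic solution with $I_a=O(\mu^2)$. It attracts the empty
cavity.

(b) Assume (\ref{cond}) and that no $\omega_k$ is an integer. For $f>f_c$ there
is a $2\pi$-periodic solution $\psi=e^{i\vartheta}\Psi+O(\mu)$, with
$\cos\vartheta=f_c/f$ and $\sin\vartheta<0$. Its intensity is $A^2+O(\mu)$. For
$f<f_c$ there is no $2\pi$-periodic solution near the circle
$\{e^{i\vartheta}\Psi\}$.

(c) The solution in (b) is asymptotically stable if the wells are identical and
no $2\omega_k$ is an integer. For unequal wells it is asymptotically stable if
the $2N$ numbers $e^{\pm2\pi i\omega_k}$ are distinct and $x_k^TDy_k>0$ for all
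$k$.
\end{theorem}

\emph{Proof.} (a) The periodic response of the linear system is $O(\mu)$. The
deviation $\xi$ from it obeys $d|\xi|/dt\le-c\mu|\xi|+C(\mu+|\xi|)^3$. For small
$c'$ the ball $|\xi|\le c'\sqrt\mu$ is therefore invariant, and it contains the
empty cavity. In this ball the Lipschitz constant of the cubic term is below
$c\mu/2$, so the period map is a contraction. The same inequality gives
$\xi=O(\mu^2)$ on the periodic solution.

(b) Let $\Phi_\mu$ be the period map. The map $\Phi_0$ fixes the circle and
preserves $|\psi|$. At $e^{i\vartheta}\Psi$, the kernel of $\Phi_0'-1$ is the
tangent to the circle. Its range is therefore the orthogonal complement of
$e^{i\vartheta}\Psi$. By the implicit function theorem, for each $\vartheta$
there is a unique nearby $\psi=e^{i\vartheta}(\Psi+\xi)$, $\xi\perp i\Psi$, for
which $\Phi_\mu(\psi)-\psi$ is a real multiple of $e^{i\vartheta}\Psi$. Moreover
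$\xi=O(\mu)$. This point is fixed exactly when $|\Phi_\mu(\psi)|=|\psi|$. By
(\ref{number}),
\[
\tfrac12\big(|\Phi_\mu(\psi)|^2-|\psi|^2\big)
=\pi\epsilon A(f\cos\vartheta-f_c)+O(\mu^2),
\]
and the expansion can be differentiated in $\vartheta$. The leading term has
simple zeros for $f>f_c$ and none for $f<f_c$.

(c) The variational equation is $\dot\xi=[L+\Sigma X(t)-D]\xi$. Here
$\Sigma(x,y)=(y,-x)$, and $X=O(\mu)$ is symmetric. Consider an isolated pair of
Floquet multipliers. Its unperturbed plane is spanned by $(x,0)$ and $(0,y)$,
where $(x,y)=(x_k,y_k)$, or $(x,y)=(P^{-1}\Psi,\Psi)$ for the Jordan block. The
spectral projector is $\Pi=\diag(xy^T,yx^T)/x^Ty$. It commutes with $L$, and
$\Pi\Sigma$ is antisymmetric, so $\mathrm{tr}(\Pi\Sigma X)=0$. First-order
perturbation theory gives the product of the two multipliers as
\begin{equation}\label{product}
1-2\pi\,\mathrm{tr}(\Pi D)+O(\mu^2)=1-4\pi\frac{x^TDy}{x^Ty}+O(\mu^2).
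\end{equation}
A nonreal pair thus lies inside the unit circle if $x^TDy>0$.

For the Jordan block, $x=P^{-1}\Psi$ has nonnegative entries, because $P$ is
positive definite with nonpositive off-diagonal entries. Hence $x^TD\Psi>0$. It
remains to see that this pair is nonreal. Its multipliers are
$\lambda=1+O(\sqrt\mu)$. Since $e^{2\pi L}(x,0)=(x,-2\pi\Psi)$, an eigenvector
is
\[
\xi=(0,\Psi)-\frac{\lambda-1}{2\pi}(x,0)+O(\mu).
\]
Linearize (\ref{number}) along this solution and integrate over a period. The
left side gives $(\lambda-1)\,\psi(0)\cdot\xi$, with the scalar product extended
linearly to complex eigenvectors. We obtain
\[
-\frac{(\lambda-1)^2}{2\pi}\,x^T\Psi=-\pi\epsilon fA\sin\vartheta+O(\mu^{3/2}).
\]
Thus $\lambda$ is nonreal when $\sin\vartheta<0$. This proves the statement for
unequal wells.

For identical wells the orbit has $\psi_1=\dots=\psi_N$, by uniqueness. The
variational equation splits into a symmetric block and $N-1$ planar equations
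for the differences between wells. Each planar equation has nonreal multipliers
with product $e^{-4\pi\Gamma}<1$. In the symmetric block use the coordinates
$(\psi_0,\sqrt N\psi_1)$, and put $q=Ng^2$ and $p=q+4\alpha B^2$. Then
\[
Q=\begin{pmatrix}1&-\sqrt q\\-\sqrt q&q\end{pmatrix},\qquad
P=\begin{pmatrix}1&-\sqrt q\\-\sqrt q&p\end{pmatrix}.
\]
The oscillating mode has $x=(1,-\sqrt q)$ and
$\omega y=(1+q,-\sqrt q\,(1+p))$. Corresponding entries have the same sign, so
$x^TDy>0$ for any decay rates. \hfill$\square$

For identical wells, (\ref{res})--(\ref{fc}) become
\begin{equation}\label{ident}
Ng^2>1+\Delta,\qquad A^2=\frac{N^2g^2}{2\alpha}(Ng^2-1-\Delta),\qquad
f_c=\frac{2A}{\epsilon}\Big(\kappa+\frac{\Gamma}{Ng^2}\Big).
\end{equation}
We evaluate these leading-order formulas at the parameters of Ref.~\cite{epr}:
$g=\Delta=1.5$, $\kappa=0.12$, $\gamma=0.015$, $\alpha=10^{-5}$ and
$\epsilon=200$.

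The first condition fails for $N=1$, since $2.25<2.5$, and holds for all
$N\ge2$. This accounts for the absence of the jump in one well at those
parameters. A single well with $g^2>1+\Delta$ does have the bright orbit. For
$N=2$ we get $A^2=9\times10^5$ and $f_c\approx1.15$, while the reported jump is
at $f=1.3$. At $f=15$ the reported maximum is at $N=6$. Equation (\ref{ident})
gives $f_c\approx12.7$ for $N=8$ and $f_c\approx15.3$ for $N=9$. It therefore
predicts a further attractor at $N=8$, about $2.5$ times as bright as the one at
$N=6$.

\subsection{Chain of $N$ quantum wells}

We now turn to all initial conditions. Define
\begin{equation}
G=\sum_j\frac{g_j^{4/3}}{(2\alpha_j)^{1/3}},\qquad
\Lambda_j=G\,(2\alpha_jg_j^2)^{1/3},\qquad \Lambda=\min_j\Lambda_j .
\end{equation}
For identical wells $G^3=N^3g^4/2\alpha$ and $\Lambda=Ng^2$. The small
parameter, the critical forcing and the peak pump are
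\begin{equation}
\nu=\kappa+\frac1{\kappa\Lambda},\qquad f_*=\frac{2\kappa G^{3/2}}{\epsilon},
\qquad F=\epsilon(1+f).
\end{equation}
We rescale the amplitudes by $a=G^{3/2}u$ and
$b_j=i(g_j/2\alpha_j)^{1/3}G^{1/2}z_j$. Equations (\ref{model}) become
\begin{subequations}\label{scaled}
\begin{align}
\dot u&=\cE(t)-\kappa u+iZ, & Z&=\sum_jp_jz_j,\\
\dot z_j&=-i\Lambda_jw_j-(\Gamma_j+i\Delta_j)z_j, & w_j&=|z_j|^2z_j-u .
\end{align}
\end{subequations}
Here $\cE=E/G^{3/2}$, and the weights $p_j=g_j^{4/3}(2\alpha_j)^{-1/3}/G$ sum to
one. We write $r=|u|$, so that $I_a=G^3r^2$. The zero of $w_j$ is the same for
all wells, namely $z_j=\phi$ with $\phi=\phi(u)=u|u|^{-2/3}$.

\begin{theorem}\label{global}
Fix $K\ge2$ and $0<\delta<1/4$. Call a state \emph{dark} if $I_a\le\delta G^3$
and \emph{bright} if $|I_a-G^3|\le\delta G^3$. There are positive constants
$\nu_0,c_0,C_0$, depending only on $K$ and $\delta$, with the following
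property. Let $N$, $g_j$ and $\alpha_j$ be arbitrary, and let
$K^{-1}\le\Gamma_j\le K$, $|\Delta_j|\le K$ and $\nu\le\nu_0$.

(i) If $F\le K\kappa G^{3/2}$, every solution is either dark for all large
times or bright for all large times. In both cases, eventually
$|z_j-\phi(u)|\le\delta$ for every well.

(ii) Let $F\le K\kappa G^{3/2}$. If $f\le(1-\delta)f_*$, every solution becomes
dark. If $f\ge(1+\delta)f_*$, a nonempty open set of initial states stays bright
forever, with $\arg a-t$ bounded.

(iii) If $F\le c_0G^{3/2}$, all solutions starting near the empty cavity stay
dark forever.

(iv) If $F\ge C_0G^{3/2}$, every solution satisfies
$\liminf_{T\to\infty}T^{-1}\int_0^TI_a\,dt\ge G^3$. This part needs only
$\kappa\le1\le\Lambda$ in place of $\nu\le\nu_0$.
\end{theorem}

We may take $\nu_0\le c_0/K$. Then (ii) and (iii) together prove bistability
above $f_*$. Below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $K$
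and $\delta$, and never on $N$. We put $\cF=\max|\cE|=F/G^{3/2}$ and note that
$1/\Lambda\le\kappa\nu$.

\subsubsection{Synchronization of the wells}

The energy of well $j$ and its rate of change are
\begin{equation}\label{h}
h_j=\tfrac14|z_j|^4-z_j\cdot u+\frac{\Delta_j}{2\Lambda_j}|z_j|^2,\qquad
\dot h_j=-\Gamma_j\Big(|z_j|^4-z_j\cdot u+\frac{\Delta_j}{\Lambda_j}|z_j|^2\Big)
-z_j\cdot\dot u .
\end{equation}
Suppose that $r\le K+1$ and $\cF,\kappa\le1\le\Lambda$. If $h=\max_jh_j$ is
large, then $|\dot u|\le Ch^{1/4}$. A well attaining the maximum then has
$\dot h_j\le-4\Gamma_jh+Ch^{1/2}\le-h/K$. So, for a large $h_0=h_0(K)$, the set
$h\le h_0$ is absorbing and forward invariant as long as $r\le K+1$. We choose
$h_0$ so that this set contains all states with $|u|,|z_j|\le2$. On it, $z_j$
and $\dot u$ are $O(1)$.

We measure the distance from synchrony by $V=\sum_jp_jV_j$, where
\begin{equation}\label{V}
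V_j=\tfrac14|z_j|^4-z_j\cdot u+\tfrac34r^{4/3}
=\tfrac14\big(|z_j|^2-|\phi|^2\big)^2+\tfrac12|\phi|^2|z_j-\phi|^2 .
\end{equation}
This is a $C^1$ function with gradients $w_j$ in $z_j$ and $\phi-z_j$ in $u$.
It satisfies
\begin{equation}\label{ineq}
w_j\cdot(z_j-\phi)\ge V_j,\qquad |z_j-\phi|^4\le16V_j .
\end{equation}
The first inequality is convexity in $z_j$. For the second, multiply
$|z_j-\phi|^2\le2(|z_j|^2-|\phi|^2)+4|\phi|^2$ by $|z_j-\phi|^2$ and apply
Young's inequality to the first product.

\begin{lemma}\label{slave}
Let $\cF,\kappa\le1\le\Lambda$. Suppose that $r\le K+1$ and $h\le h_0$ on
$[t_0,t]$, and put $\beta_0=\cF+\kappa+\Lambda^{-1/6}$. Then
\begin{equation}\label{coarse}
V(t)\le e^{-c(t-t_0)}V(t_0)+C\beta_0,\qquad
V_j(t)\le Ce^{-c(t-t_0)}+C\Big(\beta_0+\sup_{[t_0,t]}V^{1/4}\Big).
\end{equation}
Suppose also that $r\ge r_0>0$ on $[t_0,t]$ and that $\beta_0$ is small enough.
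Then, with constants depending also on $r_0$,
\begin{equation}\label{fine}
V(t)\le e^{-c(t-t_0)}V(t_0)+C/\Lambda,
\end{equation}
and there is $\tilde u=u+O(1/\Lambda)$ such that
\begin{equation}\label{planar}
\dot{\tilde u}=\cE(t)-\kappa\tilde u+i\tilde u|\tilde u|^{-2/3}+O(V+1/\Lambda).
\end{equation}
\end{lemma}

\emph{Proof.} Let $Y=Z-\phi=\sum_jp_j(z_j-\phi)$. From (\ref{scaled}),
\begin{align}
\dot V_j={}&-\Gamma_j\,w_j\cdot(z_j-\phi)-(z_j-\phi)\cdot(\cE-\kappa u+iY)
\notag\\
&-\big\{\Gamma_j\,w_j\cdot\phi+\Delta_j\,z_j\cdot iu+z_j\cdot i\phi\big\}.
\label{Vdot}
\end{align}
Call a term $\sigma$-negligible if it has the form
$\frac{d}{dt}O(\sigma)+O(\sigma)$. For a vector $v(t)$ and a real scalar
$\chi(t)$, the equation for $z_j$ gives
\begin{align*}
w_j\cdot v&=-\frac1{\Lambda_j}\frac{d}{dt}(z_j\cdot iv)
+O\Big(\frac{|v|+|\dot v|}{\Lambda}\Big),\\
\chi\,z_j\cdot iu&=\frac1{2\Lambda_j}\frac{d}{dt}\big(\chi|z_j|^2\big)
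+O\Big(\frac{|\chi|+|\dot\chi|}{\Lambda}\Big).
\end{align*}
Take $\chi=(r^2+1/\Lambda)^{-1/3}$ and $v=\chi u$. Then
$|v-\phi|\le\Lambda^{-1/6}$, and $\chi,\dot\chi,\dot v$ are $O(\Lambda^{5/6})$.
For the term with $\Delta_j$ take $\chi=1$. It follows that the braces in
(\ref{Vdot}) are $\Lambda^{-1/6}$-negligible. If $r\ge r_0$ we can take
$\chi=r^{-2/3}$, and the braces are $\Lambda^{-1}$-negligible.

Now multiply (\ref{Vdot}) by $p_j$ and sum. The interaction between the wells
cancels exactly, because $Y\cdot iY=0$. By (\ref{ineq}),
\begin{equation}\label{Vsum}
\dot V\le-V/K-Y\cdot(\cE-\kappa u)+\text{negligible terms}.
\end{equation}
Move the total derivative to the left and apply Gronwall's inequality. This
gives the first bound in (\ref{coarse}). The second follows in the same way from
(\ref{Vdot}), since $|Y|\le2V^{1/4}$.

For $r\ge r_0$, let $T$ be the derivative of $z\mapsto|z|^2z$ at $\phi$. Its
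eigenvalues are $|\phi|^2$ and $3|\phi|^2$. By (\ref{V}) we have
$|z_j-\phi|^2=O(V_j)$, so $z_j-\phi=T^{-1}w_j+O(V_j)$. Also
$w_j=i\dot z_j/\Lambda_j+O(1/\Lambda)$. Hence
\[
Y=\dot\zeta+O(V+1/\Lambda),\qquad
\zeta=T^{-1}\sum_j\frac{ip_jz_j}{\Lambda_j}=O(1/\Lambda).
\]
Thus $Y\cdot(\cE-\kappa u)$ is $O((\cF+\kappa)V)$ plus a
$\Lambda^{-1}$-negligible term. Inserting this in (\ref{Vsum}) proves
(\ref{fine}). Setting $\tilde u=u-i\zeta$ proves (\ref{planar}).
\hfill$\square$

\subsubsection{The two intensity levels}

We prove (i) and the first half of (ii). Write
\[
\cE=\kappa\eta,\qquad \eta(t)=\sum_{m=-1}^1\eta_me^{imt},\qquad
\eta_{\pm1}=f/f_*,\qquad|\eta|\le K .
\]
With $\rho^2=r^2+\sum_jp_j|z_j|^2/\Lambda_j$, Eq.~(\ref{number}) reads
\begin{equation}\label{rho}
\rho\dot\rho=\kappa(\eta\,\re u-r^2)-\sum_j\frac{p_j\Gamma_j}{\Lambda_j}|z_j|^2 .
\end{equation}
Since $\Gamma_j\ge\kappa$, the right side is at most $\kappa\rho(K-\rho)$. So
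every solution eventually has $r\le K+1$, and later also $h\le h_0$. By
(\ref{coarse}), $\limsup_{t\to\infty}V$ and $\limsup_{t\to\infty}V_j$ tend to
zero with $\nu$, uniformly in the solution and in $j$. With (\ref{ineq}) this
proves the synchronization statement.

Put $\beta=\delta/5$ and choose $S$ with $(K+2)e^{-S}\le\beta$. We claim the
following for small $\nu$. On every sufficiently late interval
$[t_0,t_0+S/\kappa]$, the function $r$ is within $\beta$ of a profile $R(s)$,
$s=\kappa(t-t_0)$. The profile is continuous and obeys $R'=-R$, apart from a
possible pause at $R=1$. There is no pause if $\eta_1\le1-\delta$.

Suppose not. Then there is a sequence of systems, solutions and intervals
violating the claim, along which $\nu\to0$ and $\sup V\to0$. By (\ref{rho}),
$\rho^2$ is uniformly Lipschitz in $s$, and $\rho^2-r^2=O(1/\Lambda)$. Along a
subsequence the $\eta_m$ converge, $r\to R$ uniformly, and $ue^{-imt}$ converges
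weakly to some $v_m(s)$ with $|v_m|\le R$. The equation for $u$ gives
\[
\kappa\frac{d}{ds}\big(ue^{-imt}\big)=i\big(r^{-2/3}-m\big)ue^{-imt}
+O(\kappa+V^{1/4}).
\]
The left side tends to zero as a distribution. Hence $(R^{-2/3}-m)v_m=0$ where
$R>0$. So $v_0=v_{-1}=0$, and $v_1=0$ almost everywhere on $\{R\ne1\}$. The last
term of (\ref{rho}) is $O(\kappa\nu)$, and therefore
\[
\tfrac12(R^2)'=\eta_1\re v_1-R^2 .
\]
Thus $R'=-R$ on $\{R\neq1\}$. Almost everywhere on $\{R=1\}$ the derivative
vanishes, which requires $\eta_1\ge1$. So $R$ is a profile of the stated kind.
This contradiction proves the claim.

Every profile has $R(S)\le1$, so eventually $r\le1+\beta$. If also
$r\ge1-2\beta$ at all late times, the solution is bright. Otherwise, start an
interval at a late time with $r<1-2\beta$. Its profile has $R(0)<1$, so
$r\le2\beta$ at its end. On the next interval $r\le4\beta$ throughout, and again
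$r\le2\beta$ at the end. By induction the solution stays dark. If
$\eta_1\le1-\delta$, every profile has $R(S)\le\beta$, and only the dark case
occurs.

\subsubsection{Persistence of the bright state}

We prove the second half of (ii), so $\eta_1\ge1+\delta$. Put
$\ell=\sum_jp_j\Gamma_j/\Lambda_j=O(\kappa\nu)$. Define
$\vartheta_*\in(-\pi/2,0)$ by $\eta_1\cos\vartheta_*=1+\ell/\kappa$. Both
$\cos\vartheta_*$ and $-\sin\vartheta_*$ are at least $c$.

Start at $t=0$ close to $u=z_j=e^{i\vartheta_*}$, with $V(0)\le1/\Lambda$. As
long as $|\rho-1|\le\sqrt\kappa$, Eq.~(\ref{fine}) gives $V=O(\kappa\nu)$. By
(\ref{V}), $\sum_jp_j\big||z_j|^2-1\big|=O(\sqrt\kappa)$. With
$\Theta=\arg\tilde u$, Eqs.~(\ref{planar}) and (\ref{rho}) give
\begin{align*}
\dot\rho&=\kappa\Big(\sum_m\eta_m\cos(\Theta-mt)-\rho\Big)-\ell
+O(\kappa^{3/2}\sqrt\nu),\\
\dot\Theta&=\rho^{-2/3}-\kappa\sum_m\eta_m\sin(\Theta-mt)+O(\kappa\sqrt\nu).
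\end{align*}
The nonresonant terms $m=0,-1$ are removed by the substitution
\begin{align*}
x&=\rho-1-\kappa\sum_{m=0,-1}\eta_m\frac{\sin(\Theta-mt)}{\rho^{-2/3}-m},\\
\vartheta&=\Theta-t-\kappa\sum_{m=0,-1}\eta_m\frac{5-3m}{3(1-m)^2}
\cos(\Theta-mt).
\end{align*}
Define $x_*=O(\kappa)$ by $(1+x_*)^{-2/3}=1+\kappa\eta_1\sin\vartheta_*$, and
put
\[
\omega(x)=(1+x_*)^{-2/3}-(1+x)^{-2/3},\qquad
U(\vartheta)=\eta_1(\cos\vartheta-\cos\vartheta_*).
\]
Differentiating $x$ and $\vartheta$, we find
\begin{align*}
\dot x&=\kappa\,[U-(x-x_*)]+O(\kappa^{3/2}\sqrt\nu),\\
\dot\vartheta&=-\omega-\kappa\eta_1(\sin\vartheta-\sin\vartheta_*)
+O(\kappa\sqrt\nu).
\end{align*}

Consider
\[
W=\frac1\kappa\int_{x_*}^x\omega\,dx'+\int_{\vartheta_*}^\vartheta U\,d\vartheta' .
\]
For $\vartheta$ near $\vartheta_*$, this is comparable to
$(x-x_*)^2/\kappa+(\vartheta-\vartheta_*)^2$. Since $\omega=O(\sqrt\kappa)$,
\[
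\dot W=-(x-x_*)\,\omega-\kappa\eta_1U(\sin\vartheta-\sin\vartheta_*)
+O(\kappa\sqrt\nu)\le-c\kappa W+C\kappa\sqrt\nu .
\]
Fix $W_0$ so small that the component of $\{W\le W_0\}$ around
$(x_*,\vartheta_*)$ lies where these estimates hold, with
$|\rho-1|<\sqrt\kappa$. Initially $W=O(\kappa)$, and for small $\nu$ we have
$\dot W<0$ at $W=W_0$. The solution therefore never leaves this component. It
stays bright and locked in phase, which completes the proof of (ii).

\subsubsection{The upper end of the hysteresis loop}

For (iii) we use the KAM theorem in its smooth, isoenergetic form
\cite{poschel,broer}. Let $\mathcal H_0(J)+\mathcal H_1(J,\Theta,t)$ be real
analytic and $2\pi$-periodic in $\Theta$ and $t$, with $\mathcal H_0''\ne0$ on
$[J_1,J_2]$. Let $\mathcal H_1$ be small enough on a fixed complex neighborhood.
Then there are a function $\mathcal I(J,\Theta,t)$, as close to $J$ in $C^1$ as
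we wish, and a closed set $\mathcal C\subset(J_1,J_2)$ of measure at least
$(J_2-J_1)/2$. Every level set of $\mathcal I$ with value in $\mathcal C$ is an
invariant torus.

Write $\tilde u=\sqrt{2J}e^{i\Theta}$, and take $r_0=\sqrt\delta/4$,
$J_1=\delta/8$ and $J_2=\delta/4$. Without its damping and error terms,
(\ref{planar}) has the Hamiltonian
\[
\tfrac34(2J)^{2/3}-\cE(t)\sqrt{2J}\sin\Theta .
\]
The KAM theorem applies to it when $c_0$ is small. The damping adds $-2\kappa J$
to $\dot J$ and nothing to $\dot\Theta$.

Suppose a solution starting near the empty cavity reaches $r=\sqrt\delta$. Let
$t_0$ be the last time before its first arrival at which $r=r_0$. Between these
two times there is an interval on which $J$ crosses $[J_1,J_2]$. On this
interval, whenever $\mathcal I\in\mathcal C$, the Hamiltonian part of
$\dot{\mathcal I}$ vanishes. So (\ref{fine}) and (\ref{planar}) give
\[
\dot{\mathcal I}\le-c\kappa+C/\Lambda+Ce^{-c(t-t_0)}V(t_0)
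\le Ce^{-c(t-t_0)}V(t_0),
\]
where we used $1/\Lambda\le\kappa\nu$. Changing variables in the integral over
the crossing, we obtain
\[
\tfrac14(J_2-J_1)\le\int1_{\mathcal C}(\mathcal I)\,\dot{\mathcal I}\,dt
\le CV(t_0).
\]
But (\ref{coarse}) gives $V(t_0)\le V(0)+C(c_0+\kappa+\Lambda^{-1/6})$. This is
a contradiction when $V(0)$, $c_0$ and $\nu_0$ are small, and (iii) follows.

To prove (iv), suppose that its conclusion fails. Choose a sequence of averaging
times along which all the averages below converge and $\langle r^2\rangle\le1$.
Put $M^4=\langle\sum_jp_j|z_j|^4\rangle$ and $\|\cE\|^2=\langle\cE^2\rangle$.
Multiply (\ref{h}) by $p_j$, sum and average. Since $Z\cdot iZ=0$,
\[
\sum_jp_j\Gamma_j\Big\langle|z_j|^4-z_j\cdot u
+\frac{\Delta_j}{\Lambda_j}|z_j|^2\Big\rangle
=-\langle Z\cdot(\cE-\kappa u)\rangle .
\]
Hence $M^4\le C(M+M^2+M\|\cE\|)$, and so $M\le C(1+\|\cE\|)^{1/3}$. On the other
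hand, $\|\dot\cE\|\le\|\cE\|$, and an integration by parts gives
\[
\|\cE\|^2=\langle\cE\cdot(\dot u+\kappa u-iZ)\rangle\le\|\cE\|(2+M).
\]
The two estimates imply $\|\cE\|\le C$. As $\cF^2\le3\|\cE\|^2$, this is
impossible for large $C_0$. Theorem~\ref{global} is proved. \hfill$\square$

\subsection{Optimal number of wells}

For identical wells, let $I_{\max}(N)$ be the supremum of
$\limsup_{t\to\infty}I_a$ over all initial states. Define
\begin{equation}\label{Nstar}
N_*=\Big(\frac{\alpha\epsilon^2f^2}{2\kappa^2g^4}\Big)^{1/3},\qquad
I_*=\Big(\frac{\epsilon f}{2\kappa}\Big)^2 .
\end{equation}

\begin{corollary}
Fix $f>0$, $\Gamma$ and $\Delta$. Let $\kappa\to0$, $\kappa N_*g^2\to\infty$ and
$N/N_*\to n\in(0,\infty)$. Then
\[
\frac{I_{\max}(N)}{I_*}\to\begin{cases}n^3,&n<1,\\0,&n>1.\end{cases}
\]
For $n=1$ the upper limit is at most $1$.
\end{corollary}

\emph{Proof.} We have $G^3=(N/N_*)^3I_*$ and $f/f_*=(N_*/N)^{3/2}$. The ratio
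$F/(\kappa G^{3/2})=2(1+1/f)(N_*/N)^{3/2}$ stays bounded, and $\nu\to0$. Apply
parts (i) and (ii) of Theorem~\ref{global} with arbitrarily small $\delta$.
\hfill$\square$

The attainable intensity thus grows as $N^3$ up to $N_*$ and then collapses. Its
peak $I_*$ is the fraction $f^2/(4+2f^2)$ of the bound (\ref{ceiling}). For deep
modulation this approaches one half of a bound that holds for every choice of
wells.

\section{Discussion and conclusions}

Equation (\ref{planar}) gives a simple picture of the jump. Strongly driven
wells follow the cube root of the field, and together they lower the cavity
frequency by $G|a|^{-2/3}$. This shift equals the modulation frequency at
$I_a=G^3$, where the lower sideband of the pump is resonant. The sideband has
amplitude $\epsilon f/2$. It can make up for the cavity loss at that intensity
only if $\epsilon f/2>\kappa G^{3/2}$. Theorem~\ref{global} shows that, at pump
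strengths of this order, no other state of comparable intensity survives,
whether periodic or chaotic.

This changes the interpretation proposed in Ref.~\cite{epr}. In the regime of
Theorem~\ref{global} the interaction between the wells cancels from
(\ref{Vsum}), and the wells keep following the field while it decays. The
collapse at large $N$ occurs because each added well raises the resonant
intensity, until the pump can no longer sustain it. Unequal wells enter the
threshold and the height only through $G$.

The jump is strongly hysteretic. The bright state can be sustained down to
$\epsilon f\approx2\kappa G^{3/2}$. An empty cavity leaves the dark state only
at $F$ of order $G^{3/2}$, which is larger by a factor of order $1/\kappa$. At a
given pump, preparing the bright state therefore increases the number of wells
that can be used by a factor of order $\kappa^{-2/3}$. Hysteresis also offers an
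explanation of why the maximum found in Ref.~\cite{epr} lies at $N=6$, below the
value $N_*\approx8.5$ of (\ref{Nstar}).

The results have limits. Both theorems are asymptotic, and we have not computed
how small $\mu$ and $\nu$ must be. The comparisons with Ref.~\cite{epr} are
therefore evaluations of leading-order formulas. Parts (i)--(iii) of
Theorem~\ref{global} need the photons to outlive the excitons. The parameters of
Ref.~\cite{epr} have the opposite ordering, for which we have Theorem~\ref{local}
and part (iv). The upper end of the hysteresis loop is determined only up to
constants, and the motion inside the dark zone is not resolved. Finally, the
model omits exciton saturation and quantum fluctuations, which will limit the
$N^3$ growth and the lifetime of the bright state in a real sample.

\end{document}
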